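\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[The Symmetry Threshold in the Strong Attraction Limit]
{On the Symmetry Threshold in the Strong Attraction Limit of
Nonlocal Interaction Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the limit of strong attraction, the ground states of
attractive-repulsive power-law energies on $\R^n$ are equilibrium
measures of sets that maximize Riesz $\lambda$-capacity at fixed
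diameter. We locate the exponent at which these sets cease to be round.
For $n\ge153$, the ball is a maximizer if and only if $\lambda\ge n-3$,
and the ground state is then unique up to translation. In every
dimension $n\ge4$, symmetry is broken for all $\lambda<n-3$, and $n-3$
is the exact threshold for local optimality. In every dimension $n\ge3$,
the ball remains globally optimal on an interval below the Newtonian
exponent $n-2$.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

Let $\P$ be the set of Borel probability measures on $\R^n$, let
$\lambda\in(0,n)$, and write
$I_\lambda(\mu)=\iint|x-y|^{-\lambda}\,d\mu(x)d\mu(y)$. We study the problem
\begin{equation}\label{prob}
\begin{cases}
\text{Minimize}\quad I_\lambda(\mu)\\[.3em]
\text{over all $\mu\in\P$ with $\diam(\supp\mu)\le1$.}
\end{cases}
\end{equation}
Burchard, Choksi and Hess-Childs~\cite{BCH} obtained it as the
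Gamma-limit, for $\alpha\to\infty$, of the problem of minimizing the
aggregation energy
\[
\E_{\alpha,\lambda}(\mu):=\iint\bigl(|x-y|^\alpha+|x-y|^{-\lambda}\bigr)
\,d\mu(x)d\mu(y)
\]
over $\P$. They showed that minimizers of~\eqref{prob} exist, and that they
are the equilibrium measures of the bodies of constant width $1$ with the
largest capacity
\[
C_\lambda(A):=\bigl(\inf\{I_\lambda(\nu)\mid\nu\in\P,\ \supp\nu\subset A\}
\bigr)^{-1}.
\]

The natural candidate is the equilibrium measure $\mu_\lambda$ of the ball
$B_{1/2}$ of diameter $1$. By \cite[Theorem 4]{BCH}, for each $\lambda$
there is an unspecified dimension $N$ from which on this candidate fails.
Our main result identifies the transition.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $n\ge153$ and $\lambda\in(0,n)$. Then
\[
\sup\{C_\lambda(A)\mid A\subset\R^n,\ \diam(A)\le1\}=C_\lambda(B_{1/2})
\quad\Longleftrightarrow\quad\lambda\ge n-3\,.
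\]
For $\lambda\ge n-3$, the minimizers of Problem~\eqref{prob} are exactly
the translates of $\mu_\lambda$.
\end{theorem}

In particular, for $\lambda\ge150$ the best value of $N$ is
$\lfloor\lambda\rfloor+4$. One half of Theorem~\ref{thm:threshold} needs no
restriction on the dimension. Local minimality refers below to the weak
topology of measures.

\begin{theorem}[Asymmetry]\label{thm:break}
Suppose that $0<\lambda<n-3$, or that $n=3$ and $0<\lambda\le\frac1{20}$.
Then there are smooth bodies $W$ of constant width $1$, arbitrarily close
to $B_{1/2}$, with $C_\lambda(W)>C_\lambda(B_{1/2})$. The measure
$\mu_\lambda$ is not a local minimizer of Problem~\eqref{prob}, and no
minimizer is radially symmetric.
\end{theorem}

Towards the other half, we have the following in all dimensions.

\begin{theorem}[Optimality below the Newtonian exponent]\label{thm:local}
\leavevmode
\begin{enumerate}
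\item[(a)] Let $n\ge3$ and $\max\{n-3,\frac12\}\le\lambda<n$. Then
$\mu_\lambda$ is a local minimizer of Problem~\eqref{prob}, strict up to
translation.
\item[(b)] There is a constant $\delta_0>0$, independent of $n$, such that
for every $\lambda\in(0,n)$ with $\lambda>n-2-\delta_0$ the minimizers of
Problem~\eqref{prob} are exactly the translates of $\mu_\lambda$.
\end{enumerate}
\end{theorem}

Thus, for every $n\ge4$, the measure $\mu_\lambda$ is a local minimizer if
and only if $\lambda\ge n-3$. The results carry over to large finite
attraction.

\begin{corollary}[Strong attraction]\label{cor}
If $n\ge153$ and $\lambda\ge n-3$, or if $\lambda>n-2-\delta_0$, then
minimizers of $\E_{\alpha,\lambda}$ converge weakly, up to translation, to
$\mu_\lambda$ as $\alpha\to\infty$. Under the hypotheses of
Theorem~\ref{thm:break}, no minimizer of $\E_{\alpha,\lambda}$ is radially
symmetric once $\alpha$ is large enough.
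\end{corollary}

\noindent{\bf Remark.}
The exponent $n-3$ has a simple origin. Deform the sphere at constant
width by a harmonic of high degree $k$ and small amplitude $\eps$. The mean
radius drops by an amount of order $\eps^2k^2$, which lowers the capacity.
Moving mass to the crests raises it by an amount of order
$\eps^2k^{n-1-\lambda}$.

\medskip
We prove Theorem~\ref{thm:break} in Section~\ref{sec:break}.
Section~\ref{sec:cap} contains upper bounds for the capacity of star-shaped
sets. They lead to Theorem~\ref{thm:threshold} in Section~\ref{sec:global},
and to Theorem~\ref{thm:local} and Corollary~\ref{cor} in
Section~\ref{sec:local}.

\section{Related work and further questions}

\subsection{Comparison with Earlier Work}
Szeg\H{o}~\cite{Sz} proved that the ball is optimal in the Newtonian case
$\lambda=n-2$. Novaga and Ruffini~\cite{NR} treated $\lambda=n-1$, and Clark
and Laugesen~\cite{CL2} the range $n-1\le\lambda<n$, with uniqueness.
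As explained after Corollary~5 of~\cite{CL2}, the inequality for all
$\lambda\in(n-2,n)$ follows from a recent capacity ratio theorem of Su, Sun
and Xiong. We claim no novelty for it. Lemma~\ref{lem:newton} gives a
short independent proof, because we need the case of equality.

For $0<\lambda<n-2$ we know of no earlier case in which the ball was shown
to be optimal, and of no counterexamples other than those of~\cite{BCH}.
Locating the transition is part of the program of Clark and
Laugesen~\cite{CL1}. The table summarizes the present state.

\begin{table}[ht]
\centering
\caption{\small The measure $\mu_\lambda$ in Problem~\eqref{prob}, for $n\ge4$.}
\begin{tabular}{|c|c|c|}\hline
Repulsion & Local minimizer & Global minimizer\\ \hline
$\lambda<n-3$ & no & no\\ \hline
$n-3\le\lambda<n-2$ & yes & yes, if $n\ge153$ or $\lambda>n-2-\delta_0$\\ \hline
$\lambda\ge n-2$ & yes & yes (known)\\ \hline
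\end{tabular}
\end{table}

Theorem~\ref{thm:break} confirms the suspicion in~\cite{BCH} that symmetry
can break in low dimensions, including the case $n=3$, $\lambda=0.01$
simulated there. Since $\frac12(W-W)=B_{1/2}$, it also shows that the
Brunn--Minkowski inequality for Riesz capacity fails whenever
$0<\lambda<n-3$.

Several ideas in the proofs come from elsewhere. Lemma~\ref{lem:comm} is
based on the ground state representation, and is akin to the commutator
estimates for Riesz energies in~\cite{HRS}. The averaging along a
Hamilton--Jacobi flow in Section~\ref{sec:global} is modeled on
\cite{BGL} and on Peyre's comparison of the Wasserstein distance with the
$\dot H^{-1}$ norm~\cite{P}. That the Blaschke--Santal\'o inequality gains a
factor of two in centered transport inequalities was observed by
Fathi~\cite{Fa}. Lemma~\ref{lem:newton} rests on the reproducing property
of Bessel functions used by Holt and Vaaler~\cite{HV}, and
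Section~\ref{sec:local} follows Fuglede's approach to nearly spherical
sets~\cite{Fu}.

\subsection{What Remains Open}
We expect Theorem~\ref{thm:threshold} to hold for all $n\ge4$, but we have
not proved this. Global minimality remains open for $4\le n\le152$ and
$n-3\le\lambda\le n-2-\delta_0$. The number $153$ is an artifact of our
estimates, and $\delta_0$ comes from a compactness argument. For $n=3$ the
threshold is not $n-3$, and we do not know its value. Nor do we know the
shape of the minimizers when symmetry is broken.

\section{Symmetry Breaking}\label{sec:break}

We dilate by a factor of two. From now on, $B$ is the closed unit ball,
$\mu_\lambda$ is its equilibrium measure, and $\mu\in\P$ is called
\emph{admissible} if $\diam(\supp\mu)\le2$. Let $\Sp=\partial B$, with
uniform probability measure $\sigma$. We use the following classical
facts~\cite[Chapter II]{L}. A compact set of positive capacity has a unique
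equilibrium measure. For $\lambda\le n-2$ this measure lives on the boundary,
so that $\mu_\lambda=\sigma$. For $\lambda\ge n-2$ the potential of
$\mu_\lambda$ is constant on $B$.

Let $0<\lambda<n-2$, and set
\[
d=n-1,\qquad s=\frac\lambda2,\qquad \gamma=\frac{d-\lambda}2>\frac12,\qquad
V=I_\lambda(\sigma)=C_\lambda(B)^{-1}.
\]
Note that $\lambda\ge n-3$ means $\gamma\le1$. For functions on $\Sp$,
integrals and the $L^2$ norm $\|\cdot\|$ are taken with respect to $\sigma$,
and $f_k$ is the component of $f$ in the spherical harmonics of degree $k$.
On these, $-\Delta$ has the eigenvalue $\Lambda_k=k(k+d-1)$. We put
$m_k=k+\frac{d-1}2$, so that $m_k^2=m_0^2+\Lambda_k$, and write
$r=|\xi-\eta|$ for $\xi,\eta\in\Sp$.

For a Lipschitz function $v$ on $\Sp$, let
$Z_v=\{\rho\xi\mid\xi\in\Sp,\ 0\le\rho\le e^{v(\xi)}\}$. Every measure $\mu$
on $\partial Z_v$ is the image of $e^{sv}\nu$ under
$\xi\mapsto e^{v(\xi)}\xi$, for some measure $\nu$ on $\Sp$. Its mass and
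energy are
\begin{equation}\label{graph}
|\mu|=\int e^{sv}d\nu,\qquad
I_\lambda(\mu)=\iint\Bigl(r^2+4\sinh^2\frac{v(\xi)-v(\eta)}2\Bigr)^{-s}
d\nu(\xi)d\nu(\eta).
\end{equation}
Expanding the kernel leads to the quadratic forms
\[
J(\nu)=\frac1V\iint\frac{d\nu(\xi)d\nu(\eta)}{r^\lambda},\qquad
D_v(\nu)=\frac1V\iint\frac{(v(\xi)-v(\eta))^2}{r^{\lambda+2}}
\,d\nu(\xi)d\nu(\eta).
\]
We identify a function $f$ with the measure $f\sigma$.

\begin{lemma}\label{lem:spec}
We have $J(f)=\sum a_k\|f_k\|^2$ and $D_v(1)=\sum b_k\|v_k\|^2$, where
\[
a_k=\prod_{j<k}\frac{s+j}{s+2\gamma+j},\qquad
b_k=\frac1s\sum_{j<k}(s+j)a_j\,.
\]
Moreover, $b_k\le k$ and $sb_k\ge\frac12\Lambda_ka_k$. If $\gamma\le1$, then
$a_k^{-1}-1\le\frac{2\gamma}{sd}\Lambda_k$.
\end{lemma}

\begin{proof}
Let $z(t)=2\cosh t-2$. By the Poisson formula for the ball, the kernel
$P_t=z'(r^2+z)^{-n/2}$ has the eigenvalues $e^{-m_kt}$. Euler's beta
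integral gives
$\int_0^\infty z^{n/2-p-1}P_t\,dt=\mathrm B(p,\frac n2-p)\,r^{-2p}$ for
$0<p<\frac n2$. Taking $p=s$ and $p=s+1$, we find that
\begin{equation}\label{kernels}
\frac1{Vr^\lambda}=c_*\int_0^\infty z^{\gamma-\frac12}P_t\,dt,\qquad
\frac s{Vr^{\lambda+2}}=c_*\bigl(\gamma-\tfrac12\bigr)
\int_0^\infty z^{\gamma-\frac32}P_t\,dt,
\end{equation}
with the same constant $c_*>0$. Hence both forms are diagonal, with
\begin{equation}\label{ab}
a_k=c_*\int_0^\infty z^{\gamma-\frac12}e^{-m_kt}dt,\qquad
sb_k=c_*(2\gamma-1)\int_0^\infty z^{\gamma-\frac32}(e^{-m_0t}-e^{-m_kt})\,dt.
\end{equation}
Substituting $x=e^{-t}$ yields $a_k=c_*\mathrm B(2\gamma,s+k)$ and
\[
s(b_{k+1}-b_k)=c_*(2\gamma-1)\mathrm B(2\gamma-1,s+k+1)=(s+k)a_k .
\]
Since $a_0=1$ and $b_0=0$, the formulas follow.

As $2\gamma>1$, the sequence $(s+j)a_j$ decreases, so $b_k\le k$. For $j<k$
we have $(s+j)a_j=(s+2\gamma+j)a_{j+1}\ge(\frac d2+j)a_k$, and summation
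gives $sb_k\ge\frac12\Lambda_ka_k$. If $\gamma\le1$, then $s+1\ge\frac d2$
and
\[
\frac1{a_{k+1}}-\frac1{a_k}
=\frac{2\gamma}s\prod_{j<k}\frac{s+2\gamma+j}{s+1+j}
\le\frac{2\gamma}s\Bigl(1+\frac k{s+1}\Bigr)
\le\frac{2\gamma}{sd}(\Lambda_{k+1}-\Lambda_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
Let $Y$ be a spherical harmonic of odd degree $k$ with $\|Y\|=1$. For small
$\eps$, the function $1+\eps Y$ is the support function of a smooth body
$W=Z_v$ of constant width $2$. From
$e^{v(\xi)}=\min_{\theta\cdot\xi>0}(1+\eps Y(\theta))/(\theta\cdot\xi)$ we get
\[
v=\eps Y-\tfrac12\eps^2\bigl(Y^2+|\nabla Y|^2\bigr)+O(\eps^3)
\quad\text{in }C^1(\Sp).
\]
Take $\nu=(1+\eps sY/a_k)\sigma$ in~\eqref{graph}. The kernel there equals
\[
r^{-\lambda}-s\eps^2(Y(\xi)-Y(\eta))^2r^{-\lambda-2}+O(\eps^3r^{-\lambda}).
\]
Up to errors $O(\eps^3)$, we therefore have
\[
|\mu|=1+\eps^2\Bigl(\frac{s^2}{a_k}+\frac{s^2}2-\frac s2(1+\Lambda_k)\Bigr),
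\qquad
\frac{I_\lambda(\mu)}V=1+\eps^2\Bigl(\frac{s^2}{a_k}-sb_k\Bigr).
\]
It follows that
\[
\frac V{I_\lambda(\mu/|\mu|)}=1+s\eps^2\Gamma_k+O(\eps^3),\qquad
\Gamma_k:=\frac s{a_k}+b_k+s-1-\Lambda_k .
\]
If $\lambda<n-3$, then $1/a_k$ grows like $k^{2\gamma}$ with $2\gamma>2$, so
$\Gamma_k>0$ for large odd $k$. If $n=3$ and $s\le\frac1{40}$, then
\[
\frac s{a_3}=\frac{(2-s)(3-s)(4-s)}{(1+s)(2+s)}>11.25,\qquad
b_3\ge\frac{11}6,\qquad \Lambda_3=12,
\]
so $\Gamma_3>0$. In either case, the admissible measures $\mu/|\mu|$ on $W$
have energy less than $V$ for small $\eps$, and converge weakly to $\sigma$.
Finally, a radially symmetric admissible measure is supported in a unit
ball, and thus has energy at least $V$.
\end{proof}

\section{Capacity Estimates}\label{sec:cap}

In this section $\lambda>0$ and $n-3\le\lambda<n-2$, that is,
$\frac12<\gamma\le1$. We write $N(\psi)^2=\sum a_k^{-1}\|\psi_k\|^2$ for the
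form dual to $J$. By Lemma~\ref{lem:spec},
\begin{equation}\label{N}
N(\psi)^2\le\|\psi\|^2+\frac{2\gamma}{sd}\|\nabla\psi\|^2 .
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $v$ be Lipschitz and $\varphi=e^{sv}$. Then
\[
\frac{C_\lambda(Z_v)}{C_\lambda(B)}\le\sup_{f\in C^\infty(\Sp)}
\Bigl\{2\int\varphi f-J(f)+sD_v(f)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the multiple of the equilibrium measure of $Z_v$ whose mass is
$C_\lambda(Z_v)/C_\lambda(B)$. Then $|\mu|=2|\mu|-I_\lambda(\mu)/V$. Since
$\mu$ lives on $\partial Z_v$, it is given by~\eqref{graph} for some
$\nu\ge0$, and $J(\nu)<\infty$ because $v$ is Lipschitz. For real $y$ and
$0<r\le2$, Bernoulli's inequality gives
\[
1+\frac4{r^2}\sinh^2\frac y2\le\Bigl(\cosh\frac y2\Bigr)^{8/r^2}\le e^{y^2/r^2}.
\]
Hence $(r^2+4\sinh^2\frac y2)^{-s}\ge r^{-\lambda}(1-sy^2/r^2)$, and
\[
|\mu|\le2\int\varphi\,d\nu-J(\nu)+sD_v(\nu).
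\]
The smooth positive functions $f=P_t\nu$ converge weakly to $\nu$ as $t\to0$,
and $J(f)\le J(\nu)$. The kernel of $D_v$, set equal to zero on the diagonal,
is nonnegative and lower semicontinuous. So
$D_v(\nu)\le\liminf D_v(f)$, and the claim follows.
\end{proof}

The difficulty is that $D_v(f)$ must be controlled by $\nabla v$ without any
pointwise bound on $f$. The next lemma does this.

\begin{lemma}\label{lem:comm}
There are vectors $e_0,e_1,\dots$ in a real Hilbert space, with
\[
|e_k|^2\le\tfrac12a_k,\qquad
|a_k^{-1}e_k-e_0|^2\le\tfrac12(a_k^{-1}-1),
\]
such that for every Lipschitz $v$ and every smooth $f$, of arbitrary sign,
\[
sD_v(f)\le\int|\nabla v(\xi)|^2\,\Bigl|\sum_kf_k(\xi)e_k\Bigr|^2d\sigma(\xi).
\]
\end{lemma}

\begin{proof}
For $\kappa>0$, let $R_\kappa=\int_0^\infty e^{-\kappa t}P_t\,dt$. This kernel
is positive and has the eigenvalues $(m_k+\kappa)^{-1}$. On
$H^1((0,\infty)\times\Sp)$ consider the positive form
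\[
\mathcal B(\zeta,\zeta)=\int_0^\infty\!\!\int
\bigl(|\partial_t\zeta|^2+|\nabla\zeta|^2+m_0^2\zeta^2\bigr)\,d\sigma dt
+\kappa\int\zeta(0,\cdot)^2d\sigma .
\]
For $g\in L^2(\Sp)$, the function $w_g=P_tR_\kappa g$ satisfies
$\mathcal B(w_g,\zeta)=\int g\,\zeta(0,\cdot)$ for all $\zeta$, as one checks
degree by degree. Therefore
\[
\int gR_\kappa g=\mathcal B(w_g,w_g)\ge2\int g\,\zeta(0,\cdot)
-\mathcal B(\zeta,\zeta).
\]
Take $g=vf$ and $\zeta=vw$, where $w=w_f$. Since
\[
\mathcal B(vw,vw)=\mathcal B(w,v^2w)+\iint|\nabla v|^2w^2
=\int v^2fR_\kappa f+\iint|\nabla v|^2w^2 ,
\]
we obtain
\begin{equation}\label{robin}
\begin{split}
\iint R_\kappa(\xi,\eta)\,(v(\xi)-v(\eta))^2f(\xi)f(\eta)
&=2\int v^2fR_\kappa f-2\int vf\,R_\kappa(vf)\\
&\le2\int_0^\infty\!\!\int|\nabla v|^2\,(P_tR_\kappa f)^2\,d\sigma dt .
\end{split}
\end{equation}

Since $z=e^t(1-e^{-t})^2$ and $\gamma<\frac32$, the binomial series gives
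\[
c_*\bigl(\gamma-\tfrac12\bigr)z^{\gamma-\frac32}=\sum_{i\ge0}\tau_ie^{-\kappa_it},
\qquad\tau_i>0,\quad\kappa_i=i+\tfrac32-\gamma .
\]
By~\eqref{kernels}, $sV^{-1}r^{-\lambda-2}=\sum\tau_iR_{\kappa_i}$.
Summing~\eqref{robin} proves the integral inequality of the lemma, with
\[
e_k(i,t)=\frac{\sqrt{2\tau_i}\;e^{-m_kt}}{m_k+\kappa_i}\quad\text{in }
L^2\bigl(\mathbb N_0\times(0,\infty)\bigr).
\]
Using $t\le\sinh t=\frac12z'$, an integration by parts, and~\eqref{ab}, we get
\[
|e_k|^2=\frac{c_*(\gamma-\frac12)}{m_k}\int_0^\infty tz^{\gamma-\frac32}e^{-m_kt}dt
\le\frac{c_*}{2m_k}\int_0^\infty\bigl(z^{\gamma-\frac12}\bigr)'e^{-m_kt}dt
=\frac{a_k}2 .
\]
For $k\ge1$, by~\eqref{ab} and Lemma~\ref{lem:spec},
\[
\langle e_k,e_0\rangle=\frac2{m_k^2-m_0^2}\sum_i
\Bigl(\frac{\tau_i}{m_0+\kappa_i}-\frac{\tau_i}{m_k+\kappa_i}\Bigr)
=\frac{sb_k}{\Lambda_k}\ge\frac{a_k}2 .
\]
Thus $|a_k^{-1}e_k-e_0|^2\le\frac12a_k^{-1}-1+\frac12$. For $k=0$ this
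bound is trivial.
\end{proof}

We deduce two bounds. The first has constants that do not grow with $n$.

\begin{lemma}\label{lem:global}
If $|\nabla v|\le1$, then
\[
\frac{C_\lambda(Z_v)}{C_\lambda(B)}\le\int e^{\lambda v}
\Bigl(1+\bigl(4+\tfrac\lambda d\bigr)|\nabla v|^2\Bigr)d\sigma .
\]
\end{lemma}

\begin{proof}
Let $\varphi=e^{sv}$ and $G=\|\varphi\nabla v\|=\frac1s\|\nabla\varphi\|$.
By~\eqref{N},
\[
\sum(a_k^{-1}-1)\|\varphi_k\|^2=N(\varphi)^2-\|\varphi\|^2
\le\tfrac\lambda dG^2\le G^2 .
\]
Given a smooth $f$, put $g_k=f_k-\varphi_k/a_k$ and
$X^2=\sum a_k\|g_k\|^2$. Then $2\int\varphi f-J(f)=N(\varphi)^2-X^2$, and
\[
\sum f_ke_k=\varphi\,e_0+\sum\varphi_k\,(a_k^{-1}e_k-e_0)+\sum g_ke_k .
\]
Multiply by $|\nabla v|\le1$. By orthogonality and Lemma~\ref{lem:comm}, the
three resulting terms have $L^2$ norms at most $G/\sqrt2$, $G/\sqrt2$ and
$X/\sqrt2$. Hence $sD_v(f)\le\frac12(2G+X)^2\le4G^2+X^2$. Now apply
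Lemma~\ref{lem:reduce}.
\end{proof}

The second bound is more precise near the ball.

\begin{lemma}\label{lem:near}
Let $\lambda\ge\frac12$ and $L:=\|u\|_\infty+\|\nabla u\|_\infty\le1$. Then
\[
\frac1\lambda\Bigl(\frac{C_\lambda(Z_u)}{C_\lambda(B)}-1\Bigr)
\le\int u+s\|u\|^2+\frac\gamma d\|\nabla u\|^2+\frac12\sum k\|u_k\|^2
+O\bigl(L\|u\|_{H^1}^2\bigr),
\]
where the implied constant depends only on $n$.
\end{lemma}

\begin{proof}
Let $\Theta(\xi)=V^{-1}\int(u(\xi)-u(\eta))^2r^{-\lambda-2}d\sigma(\eta)$. We
first show that
\begin{equation}\label{theta}
N(\Theta)\lesssim L\|\nabla u\| .
\end{equation}
For $j\ge0$, let $\Theta^j$ be the part of the integral where
$2^{-j}<r\le2^{1-j}$. This shell has measure $\lesssim2^{-jd}$. Bound one
factor $|u(\xi)-u(\eta)|$ by a multiple of $Lr$. The average of the other
over the shell has $L^2$ norm $\lesssim2^{-j}\|\nabla u\|$, so
$\|\Theta^j\|\lesssim2^{-2\gamma j}L\|\nabla u\|$. If $X$ is an infinitesimal
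rotation, then by invariance $X\Theta^j$ is the same integral with the
square replaced by $2(u(\xi)-u(\eta))(Xu(\xi)-Xu(\eta))$. Hence
$\|\nabla\Theta^j\|\lesssim2^{(1-2\gamma)j}L\|\nabla u\|$. Since
$a_k^{-1}\lesssim(1+k)^{2\gamma}$, H\"older's inequality gives
\[
N(\Theta^j)\lesssim\|\Theta^j\|^{1-\gamma}\|\Theta^j\|_{H^1}^\gamma
\lesssim2^{-\gamma j}L\|\nabla u\| ,
\]
and~\eqref{theta} follows by summation.

Let $\varphi=e^{su}$ and write $f=1+g$. By Lemma~\ref{lem:comm},
$sD_u(g)\le\frac12L^2J(g)$. The expression in Lemma~\ref{lem:reduce} is
therefore at most
\[
2\int\varphi-1+sD_u(1)+2\int(\varphi-1+s\Theta)g-\bigl(1-\tfrac12L^2\bigr)J(g).
\]
The last two terms add up to at most
$N(\varphi-1+s\Theta)^2/(1-\frac12L^2)$. By~\eqref{N} and~\eqref{theta},
this equals $N(\varphi-1)^2+O(L\|u\|_{H^1}^2)$. As
$2\int\varphi-1+N(\varphi-1)^2=N(\varphi)^2$, we arrive at
\[
\frac{C_\lambda(Z_u)}{C_\lambda(B)}\le N(\varphi)^2+s\sum b_k\|u_k\|^2
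+O\bigl(L\|u\|_{H^1}^2\bigr).
\]
It remains to use $b_k\le k$ and~\eqref{N}, and to expand the exponential.
\end{proof}

\section{Characterization of Minimizers}\label{sec:global}

We first settle the case of equality in the known range.

\begin{lemma}\label{lem:newton}
Let $n\ge1$, $\lambda\in(0,n)$ and $\lambda\ge n-2$. Every admissible $\mu$
satisfies $I_\lambda(\mu)\ge I_\lambda(\mu_\lambda)$, with equality only for
translates of $\mu_\lambda$.
\end{lemma}

\begin{proof}
For a suitable constant $c>0$, let $\mathcal H=L^2(\R,c|\rho|^{\lambda-1}d\rho)$.
The Fourier formula for the energy, in polar coordinates, then reads
\[
I_\lambda(\mu)=\int_\Sp\|\rho\mapsto\hat\mu(\rho\theta)\|_{\mathcal H}^2
\,d\sigma(\theta).
\]
The function $F_*(\rho)=\hat\mu_\lambda(\rho\theta)$ is real, even and
independent of $\theta$. We claim that
\begin{equation}\label{reproduce}
\langle F,F_*\rangle_{\mathcal H}=I_\lambda(\mu_\lambda)\,F(0)
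\end{equation}
whenever $F\in\mathcal H$ is the Fourier transform of a measure on $[-1,1]$.
By dilation and mollification we may assume that $F=\hat\psi$ with
$\psi\in C_c^\infty(-1,1)$. For odd $\psi$ both sides vanish. For even $\psi$,
the Paley--Wiener theorem shows that $F(|\cdot|)$ is the Fourier transform of
a smooth function $f$ supported in $B$. The left side of~\eqref{reproduce} is
then the mutual energy of $f$ and $\mu_\lambda$. It equals
$I_\lambda(\mu_\lambda)\int f$, since the potential of $\mu_\lambda$ is
constant on $B$. This proves the claim.

Let $\mu$ be admissible with finite energy. For each $\theta$, the
projection of $\mu$ in the direction $\theta$ lies in an interval
$[t_\theta-1,t_\theta+1]$. For almost every $\theta$, \eqref{reproduce} thus
applies to $F_\theta(\rho)=e^{i\rho t_\theta}\hat\mu(\rho\theta)$, and gives
\[
\|F_\theta\|_{\mathcal H}^2=I_\lambda(\mu_\lambda)+\|F_\theta-F_*\|_{\mathcal H}^2 .
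\]
Integrating over $\theta$ proves the inequality. If equality holds, then
$F_\theta=F_*$ for almost every $\theta$. Differentiating at $\rho=0$ shows
that $t_\theta=\bar x\cdot\theta$, where $\bar x$ is the barycenter of $\mu$.
So $\mu$ is the translate of $\mu_\lambda$ by $\bar x$.
\end{proof}

Below the Newtonian exponent, we enlarge a given set so that the gradient
term in Lemma~\ref{lem:global} becomes small. Let $W$ be a compact convex
set with $0<\diam W\le2$. Fix $T=\frac4{15}$, and define
\[
c_t(\vartheta)=\max_{0\le p\le1}\bigl(p\vartheta-\tfrac t2p^2\bigr),
\qquad\vartheta\ge0,\quad0\le t\le T .
\]
This function is convex, increasing and $1$-Lipschitz in $\vartheta$, and
$c_t(0)=0$. Once an origin has been chosen in $W$, set
\begin{equation}\label{HL}
u_t(\xi)=\max_{x\in W\setminus\{0\}}
\bigl\{\log|x|-c_t\bigl(\angle(\xi,x)\bigr)\bigr\},\qquad\xi\in\Sp .
\end{equation}
Then $u_t(\xi)$ is Lipschitz in $(t,\xi)$, $|\nabla u_t|\le1$, and
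$W\subset Z_{u_t}$. Furthermore,
\begin{equation}\label{HJ}
\partial_tu_t\ge\tfrac12|\nabla u_t|^2\qquad\text{almost everywhere.}
\end{equation}
Indeed, consider a point of differentiability with $t>0$. Let $x$ be a
maximizer, $\vartheta=\angle(\xi,x)$, and $p=\min\{1,\vartheta/t\}$. Then
$\partial_\vartheta c_t=p$ and $\partial_tc_t=-\frac12p^2$. Keeping $x$ fixed
in~\eqref{HL} shows that $|\nabla u_t|\le p$ and $\partial_tu_t=\frac12p^2$.

Although $Z_{u_T}$ is larger than $W$, it still obeys the isodiametric
volume bound. The proof uses Lutwak's form of the Blaschke--Santal\'o
inequality (\cite{Lu}, see also \cite[Corollary 3]{Le}):
\emph{if $Z$ is a body that is star-shaped about $0$ and has its centroid at
$0$, then $|Z|\,|Z^\circ|\le|B|^2$}, where
$Z^\circ=\{y\mid x\cdot y\le1\text{ for all }x\in Z\}$.

\begin{lemma}\label{lem:santalo}
The origin can be chosen in $W$ so that $\int e^{nu_T}d\sigma\le1$.
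\end{lemma}

\begin{proof}
For $o\in W$, let $u^o$ be the function $u_T$ formed with origin $o$, and let
$b(o)=\int\xi\,e^{(n+1)u^o(\xi)}d\sigma$. This vector depends continuously on
$o$. Let $\Pi$ be the nearest point projection onto $W$. By Brouwer's theorem,
$o\mapsto\Pi(o+b(o))$ has a fixed point, which we take as the origin. Then
$b=b(0)$ satisfies $b\cdot x\le0$ for all $x\in W$. Suppose that $b\ne0$. If
$b\cdot\xi>0$, the reflection $\bar\xi$ of $\xi$ in $b^\perp$ satisfies
$\bar\xi\cdot x\ge\xi\cdot x$ on $W$, so $u_T(\bar\xi)\ge u_T(\xi)$. Pairing
$\xi$ with $\bar\xi$ gives $b\cdot b\le0$, a contradiction. Thus
$Z=Z_{u_T}$ has its centroid at $0$.

It now suffices to show that $-Z\subset Z^\circ$, since then $|Z|\le|B|$.
So let $\xi,\eta\in\Sp$ with $\angle(\xi,-\eta)=2\beta<\frac\pi2$. We must
prove that
\begin{equation}\label{polar}
u_T(\xi)+u_T(\eta)\le-\log\cos2\beta .
\end{equation}
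Let $x$ and $y$ be the maximizers in~\eqref{HL} for $\xi$ and $\eta$, and put
\[
\vartheta=\tfrac12\bigl(\angle(\xi,x)+\angle(\eta,y)\bigr),\qquad
\chi=\min\bigl\{\tfrac12\angle(x,-y),\tfrac\pi3\bigr\}\le\beta+\vartheta .
\]
We have $4\ge|x-y|^2\ge4|x||y|\cos^2(\frac12\angle(x,-y))$, and also
$|x|,|y|\le2$. Hence $|x||y|\cos^2\chi\le1$. By the convexity of $c_T$,
\eqref{polar} will follow from
\begin{equation}\label{elementary}
-\log\cos\chi\le c_T(\vartheta)-\tfrac12\log\cos2\beta .
\end{equation}
The Legendre transform of $-\log\cos$ is $H(p)=\int_0^p\arctan$. For every
$p\in[0,1]$, the right side of~\eqref{elementary} is therefore at least
\[
p\chi-\tfrac T2p^2-\tfrac12H(p).
\]
If $\chi\le\frac\pi4$, take $p=\tan\chi$. Then $-\log\cos\chi=p\chi-H(p)$, and
\eqref{elementary} holds because $H(p)\ge\frac\pi8p^2\ge Tp^2$. If
$\frac\pi4\le\chi\le\frac\pi3$, take $p=1$. Since $\chi+\log\cos\chi$
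decreases on this interval,
\[
\chi+\log\cos\chi\ge\tfrac\pi3-\log2>0.354>
\tfrac2{15}+\tfrac\pi8-\tfrac14\log2=\tfrac T2+\tfrac12H(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Theorem~\ref{thm:break} and Lemma~\ref{lem:newton}, only the range
$n-3\le\lambda<n-2$ is left. There $\lambda\ge150$. Let $\mu$ be admissible
with $I_\lambda(\mu)\le V$. We show that $\mu$ is a translate of $\sigma$.

Let $W$ be the convex hull of $\supp\mu$, with the origin from
Lemma~\ref{lem:santalo}. Define $v$ by
\[
e^{sv}=\varphi:=\int_0^T\frac{2t}{T^2}\,e^{su_t}\,dt .
\]
Then $|\nabla v|\le1$ and $W\subset Z_v$. Put
\[
G=\tfrac1s\|\nabla\varphi\|,\qquad G_t=\tfrac1s\|\nabla e^{su_t}\|,\qquad
F(t)=\int e^{\lambda u_t}d\sigma .
\]
By~\eqref{HJ}, $F'\ge sG_t^2$ almost everywhere. By
Lemma~\ref{lem:santalo} and H\"older's inequality, $F(T)\le1$. The triangle
and Cauchy--Schwarz inequalities give
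\[
G^2\le\Bigl(\int_0^T\frac{2t}{T^2}G_t\,dt\Bigr)^2
\le\frac4T\int_0^T\frac{t^2}{T^2}G_t^2\,dt .
\]
With Jensen's inequality and an integration by parts, we conclude that
\[
\|\varphi\|^2\le\int_0^T\frac{2t}{T^2}F(t)\,dt
=F(T)-\int_0^T\frac{t^2}{T^2}F'(t)\,dt
\le1-\frac{sT}4G^2=1-\frac\lambda{30}G^2 .
\]
Lemma~\ref{lem:global} now yields
\[
1\le\frac{C_\lambda(W)}{C_\lambda(B)}\le\frac{C_\lambda(Z_v)}{C_\lambda(B)}
\le1-\Bigl(\frac\lambda{30}-4-\frac\lambda d\Bigr)G^2 .
\]
The bracket is positive, because $150\le\lambda<d$. Hence $G=0$, and $\varphi$
is a constant not exceeding $1$. This means that $W\subset B$, and
$\mu=\sigma$ by the uniqueness of the equilibrium measure.
\end{proof}

\section{Local Minimizers}\label{sec:local}

Here $n\ge3$ is fixed and
\begin{equation}\label{range}
\max\{n-3,\tfrac12\}\le\lambda<n-2 .
\end{equation}
A body of constant width that is close to the ball need not have curvatures
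close to $1$. The curvature terms are handled by the following inequality,
in which $\omega(t)=1-(1+\frac{2\gamma}d)|t|$.

\begin{lemma}\label{lem:positive}
There is a constant $c_0>0$, depending only on $n$, such that
\[
\frac12\int_{-1}^1\omega(t)\prod_{i=1}^{d-1}(1+ty_i)\,dt\ge c_0
\qquad\text{for all }y\in[-1,1]^{d-1}.
\]
\end{lemma}

\begin{proof}
For $d=2$ the left side equals $\frac sd\ge\frac18$. Let $d\ge3$. The integral
is affine in each $y_i$, so we may assume that the product is
$(1+t)^j(1-t)^{d-1-j}$. Let $\mathbb E$ denote the mean with respect to this
weight. Since $\gamma\le1$, it suffices to show that
$\mathbb E|t|<\frac d{d+2}$. For $j=0$ and $j=d-1$,
\[
\mathbb E|t|=\frac{d-1+2^{1-d}}{d+1}<\frac d{d+2},
\]
because $2^d>d+2$. For $1\le j\le d-2$,
\[
1-\mathbb Et^2=\frac{4(j+1)(d-j)}{(d+1)(d+2)}\ge\frac{8(d-1)}{(d+1)(d+2)}
>1-\Bigl(\frac d{d+2}\Bigr)^2,
\]
because $d^2>5$.
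\end{proof}

\begin{lemma}\label{lem:sequence}
Let $\lambda_j$ satisfy~\eqref{range}, and let $W_j$ be bodies of constant
width $2$ that converge to $B$ in the Hausdorff metric. If no $W_j$ is a
ball, then $C_{\lambda_j}(W_j)<C_{\lambda_j}(B)$ for all large $j$.
\end{lemma}

\begin{proof}
We may pass to subsequences, and assume that $\lambda_j$ converges. We drop
the index $j$. Place the Steiner point of $W$ at the origin. The support
function of $W$ is then $1+h$, where $h$ is odd, $h_1=0$, and $h\to0$
uniformly. Since $1+h$ and $1-h$ are both support functions, $h\in C^{1,1}$,
and $Q=\nabla^2h+h\,\mathrm{Id}$ has its eigenvalues in $[-1,1]$. Write
$W=Z_u$. By convexity, $\|u\|_\infty+\|\nabla u\|_\infty\to0$. Put
$\eps=\|\nabla h\|>0$.

\smallskip\emph{Step 1: Volume and surface area.}
For $|t|\le1$, let $\Phi(t)|B|$ be the volume of the body with support
function $1+th$. The function $\Phi$ is even, and $\Phi(0)=1$. We use the
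standard formulas~\cite{Sch}
\[
\Phi(t)=\int(1+th)\det(\mathrm{Id}+tQ),\qquad
\Phi'(t)=n\int h\det(\mathrm{Id}+tQ),
\]
and the fact that the cofactor matrix $M_t$ of $\mathrm{Id}+tQ$ is
divergence-free. These extend from smooth $h$ to $C^{1,1}$ by mollification.
Integration by parts gives $\Phi''=-nq$, where
\[
q(t)=\int\bigl(M_t(\nabla h,\nabla h)-h^2\tr M_t\bigr)=O(\eps^2).
\]
The normalized surface area of $W$ is
$\int\det(\mathrm{Id}+Q)=\Phi(1)-\frac1n\Phi'(1)$. Expressing the volume and
the surface area through $u$, we obtain
\[
\int e^{nu}=1-n\int_0^1(1-t)q\,dt,\qquad
\int e^{du}\sqrt{1+|\nabla u|^2}=\int e^{nu}+\int_0^1q\,dt .
\]
Taylor expansion turns these identities into
\begin{align}
\int u&=-\int_0^1(1-t)q\,dt-\frac n2\|u\|^2+o(\|u\|^2),\label{mean}\\
\frac12\|\nabla u\|^2&=\int_0^1tq\,dt+\frac d2\|u\|^2+o(\|u\|_{H^1}^2).
\label{grad}
\end{align}
The function $1+h-e^u$ is nonnegative and tends to zero uniformly. Its
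integral is at most $-\int u=O(\eps^2+\|u\|^2)$, by~\eqref{mean}. Hence
$\|u-h\|=o(\eps+\|u\|)$, and so $\|u-h\|=o(\eps)$. By~\eqref{grad},
$\|u\|_{H^1}=O(\eps)$. We may therefore assume that $h/\eps$ and $u/\eps$
converge weakly in $H^1$, and strongly in $H^{1/2}$, to the same function $g$.
It satisfies $\|\nabla g\|\le1$ and $g_0=g_1=g_2=0$.

Insert~\eqref{mean} and~\eqref{grad} in Lemma~\ref{lem:near}. Since
$s+\gamma-\frac n2=-\frac12$, the result is
\begin{equation}\label{expansion}
\frac1{\lambda\eps^2}\Bigl(\frac{C_\lambda(W)}{C_\lambda(B)}-1\Bigr)
\le-\frac1{\eps^2}\int_0^1\omega q\,dt+\frac12\sum(k-1)\|g_k\|^2+o(1).
\end{equation}

\smallskip\emph{Step 2: Passage to the limit.}
As $q$ is even,
\[
\int_0^1\omega q\,dt=\int\bigl(M(\nabla h,\nabla h)-h^2\tr M\bigr),\qquad
M:=\frac12\int_{-1}^1\omega(t)M_t\,dt .
\]
The matrix field $M$ is uniformly bounded and divergence-free, and
$M\ge c_0\mathrm{Id}$ by Lemma~\ref{lem:positive}. Since $h\to0$ with bounded
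Hessian, the weak continuity of minors shows that $M$ converges weak-$*$ to
$(\int_0^1\omega)\,\mathrm{Id}=\frac sd\mathrm{Id}$. Here and below, $s$ and
$\lambda$ denote their limiting values.

Write $h/\eps=g+\psi$. Then $\psi\to0$ in $L^2$ and
$\|\nabla\psi\|^2\to1-\|\nabla g\|^2$. For smooth $\tilde g$ we have
\[
\int M(\nabla\psi,\nabla\tilde g)=-\int\psi\,\tr(M\nabla^2\tilde g)\to0 ,
\]
and by density the left side also tends to zero for $\tilde g=g$. Using
$\Lambda_k-d=(k-1)(k+d)$, we get
\[
\liminf\frac1{\eps^2}\int_0^1\omega q\,dt\ge c_0\bigl(1-\|\nabla g\|^2\bigr)
+\frac sd\sum(k-1)(k+d)\|g_k\|^2 .
\]
The upper limit of the right side of~\eqref{expansion} is thus at most
\[
-c_0\bigl(1-\|\nabla g\|^2\bigr)-\frac12\sum_{k\ge3}(k-1)
\Bigl(\frac{\lambda(k+d)}d-1\Bigr)\|g_k\|^2 .
\]
By~\eqref{range}, $\lambda(3+d)>d$. So this number is negative, whether or not
$g$ vanishes.
\end{proof}

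\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $\lambda_j$ satisfies~\eqref{range}, and that $\mu_j$ are
admissible measures, none of them a translate of $\sigma$, with
$I_{\lambda_j}(\mu_j)\le I_{\lambda_j}(\sigma)$. We claim that $\mu_j$ cannot
converge weakly to $\sigma$. Suppose it does. Like every set of diameter at
most $2$, $\supp\mu_j$ lies in a body $W_j$ of constant width $2$. By the
uniqueness of equilibrium measures, $W_j$ is not a ball. Every Hausdorff limit
of the $W_j$ contains $\Sp$ and has diameter $2$, so $W_j\to B$. As
$C_{\lambda_j}(W_j)\ge C_{\lambda_j}(B)$, this contradicts
Lemma~\ref{lem:sequence}.

Part (a) follows from the claim, with constant $\lambda_j$, and from
Lemma~\ref{lem:newton}.

For (b), fix $n\ge3$ and suppose that such measures $\mu_j$ exist with
$\lambda_j\uparrow n-2$. After translating and passing to a subsequence, they
converge weakly to an admissible $\mu$. Truncating the kernels shows that
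\[
I_{n-2}(\mu)\le\liminf I_{\lambda_j}(\mu_j)\le\lim I_{\lambda_j}(\sigma)
=I_{n-2}(\sigma).
\]
By Lemma~\ref{lem:newton}, $\mu$ is a translate of $\sigma$, contrary to the
claim. Together with Lemma~\ref{lem:newton}, this proves (b) with a constant
that depends on $n$. By Theorem~\ref{thm:threshold}, the constant $1$ works
for $n\ge153$. Let $\delta_0$ be the smallest of the finitely many constants
obtained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\mu_j$ minimize $\E_{\alpha_j,\lambda}$, where $\alpha_j\to\infty$. By
\cite[Theorem 1 and the proof of Theorem 2]{BCH}, a subsequence converges
weakly, after translation, to a minimizer $\mu$ of Problem~\eqref{prob}. The
first assertion now follows from Theorems~\ref{thm:threshold}
and~\ref{thm:local}. If the $\mu_j$ are radially symmetric, their centers stay
bounded by tightness, and $\mu$ is radially symmetric as well.
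Theorem~\ref{thm:break} excludes this.
\end{proof}

\end{document}
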